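\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sPSh}{\operatorname{sPSh}}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\SSets}{\mathcal{SS}ets}
\newcommand{\css}{\Theta_n\mathcal{CSS}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[Discreteness in $\Theta_n$-models]{Arbitrary discreteness conditions for $\Theta_n$-models of $(\infty,n)$-categories}
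\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every set $T$ of objects of $\Theta_n$, we construct a cartesian model structure on the $\Theta_n$-diagrams of simplicial sets that are discrete at $T$, and we prove that it is Quillen equivalent to the $\Theta_n$-space model. This family runs from Rezk's $\Theta_n$-spaces to Ara's $n$-quasi-categories, and includes the case proposed by Bergner, where $T$ consists of the cells of dimension at most $j<n$. We identify the fibrant objects whenever $T$ is closed under faces. For $j\geq 1$ they need not satisfy the Segal conditions, contrary to the earlier statement. We then prove that Bergner's Segal objects model $(\infty,n)$-categories if and only if $j\leq 1$, and we give a new model structure for $j=1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An $(\infty,n)$-category has morphisms of every dimension, which compose associatively up to coherent homotopy and are invertible in dimensions above $n$. This description has been made precise in many ways, among them the Segal $n$-categories of Hirschowitz and Simpson \cite{hs}, the $\Theta_n$-spaces of Rezk \cite{rezktheta}, and the $n$-quasi-categories of Ara \cite{ara}. Comparisons between models are due to Bergner and Rezk \cite{br1}, \cite{br2}, to Ara \cite{ara}, and to Barwick and Schommer-Pries \cite{bsp}, following the work of Bergner \cite{three} and of Joyal and Tierney \cite{jt} for $n=1$.

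A diagram $X\colon\Theta_n^{\op}\to\SSets$ that satisfies the Segal conditions carries more information than an $(\infty,n)$-category, since each space $X(D_i)$ of $i$-cells with $i<n$ has a homotopy type of its own. Completeness removes the surplus by tying paths in $X(D_i)$ to invertible $(i+1)$-cells. Alternatively, one can try to suppress it by making $X(D_i)$ discrete. In \cite{disc}, Bergner proposes to use discreteness at $T_j=\{D_0,\dots,D_j\}$ and completeness in the remaining dimensions; we call the resulting objects $T_j$-Segal categories. The main results there \cite[8.7, 8.10, 9.2]{disc} state that, for each $0\leq j<n$, the diagrams that are discrete at $T_j$ have a cartesian model structure, Quillen equivalent to Rezk's, whose cofibrations are the monomorphisms and whose fibrant objects are the $T_j$-Segal categories.

These $n$ sets are very special among the sets of objects of $\Theta_n$, and one can ask which others may be used. Our first answer is that all of them may. For every $T\subseteq\ob(\Theta_n)$, the diagrams that are discrete at $T$ have a cartesian model structure, with the monomorphisms as cofibrations, for which the inclusion into Rezk's model is a left Quillen equivalence (Theorem \ref{main}). Two sets give the same model exactly when they have the same closure under retracts. There are thus infinitely many such models, with $\Theta_n$-spaces at one end and $n$-quasi-categories at the other. The argument is not particular to $\Theta_n$, and we determine exactly the localizations of simplicial presheaf categories to which it applies.

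When $T$ is closed under faces, as $T_j$ is, we also identify the fibrant objects (Theorem \ref{fibrant}). They are the Reedy fibrant diagrams whose vertices form an $n$-quasi-category, which are discrete at the objects in $T$, and which satisfy a completeness condition at the objects outside $T$.

This description differs from the one in \cite{disc}, and the latter needs correction. For $j\geq1$, no model structure has the monomorphisms as cofibrations and the $T_j$-Segal categories as fibrant objects (Proposition \ref{nogo}). What Theorem \ref{main} extends is therefore the rest of Bergner's statement, and none of our proofs rely on \cite{disc}. The question that motivates that paper, whether $T_j$-Segal categories model $(\infty,n)$-categories, then has to be asked again. We answer it for all $0\leq j<n$.
\begin{enumerate}
\item For $j=0$ they do, and they are the fibrant objects of the model structure above (Theorem \ref{jzero}).
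\item For $j=1$ they do as well (Theorem \ref{jone}). Those with a strict underlying category are the fibrant objects of a different model structure, with fewer cofibrations, which presents the same homotopy theory (Theorem \ref{strictmc}).
\item For $j\geq2$ they do not: no $T_j$-Segal category is equivalent to the $\infty$-groupoid $S^2$ (Theorem \ref{sphere}).
\end{enumerate}

Several ideas here come from earlier work. The case $T=\ob(\Theta_n)$ of Theorem \ref{main} is due to Ara, using Cisinski's simplicial completion \cite{cisinski}, and our existence proof uses Cisinski's cylinder argument. Our first model structures are left-induced in the sense of \cite{bhkkrs}; Chatzitheodoridis \cite{chatz} obtained the Segal category model structure in this way when $n=1$. The restriction of the cofibrations for $j=1$ is suggested by Lack's model structure for 2-categories \cite{lack} and that of Moser and Nuiten for Segal spaces \cite{mn}, and the accompanying construction by the flagged higher categories of Ayala and Francis \cite{af}. The obstruction for $j\geq2$ adapts the Eckmann--Hilton obstruction to strictifying $S^2$, for which see Simpson \cite{simpson}. For the three statements above we use Tuominen's characterization of the weak equivalences between $\Theta_n$-Segal spaces \cite{tuominen}.

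Section 2 collects tools from the theory of model categories, and Section 3 reviews $\Theta_n$-spaces. We study discreteness for general diagrams in Section 4, then construct and compare the model structures in Section 5. Section 6 describes their fibrant objects. Section 7 treats $T_j$-Segal categories for $j=0$ and $j\geq 2$, and Section 8 treats $j=1$. A technical proposition used in both is proved in Section 9.

\section{Some background}

For a small category $\cC$, let $\sPSh(\cC)$ be the category of functors $\cC^{\op}\to\SSets$. We regard presheaves of sets as levelwise discrete objects and simplicial sets as constant ones, and we use the same letter for an object of $\cC$ and the presheaf it represents. We write $X_m$ for the presheaf of $m$-simplices of $X$, so that $X_0\subseteq X$, and $\Map(A,X)_m=\Hom(A\times\Delta[m],X)$.

By a \emph{localization} of $\sPSh(\cC)$ we mean a left Bousfield localization $\cM$ of the injective model structure at a set of maps. It is combinatorial and simplicial, and its cofibrations are the monomorphisms. Since all objects are cofibrant, weak equivalences are preserved by forming coproducts, pushouts of spans with one monic leg, and unions of chains. We refer to these facts as \emph{gluing}.

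\begin{lemma}\label{realization}
If each $f_m\colon X_m\to Y_m$ is a weak equivalence in $\cM$, then so is $f\colon X\to Y$.
\end{lemma}

\begin{proof}
The simplicial object $[m]\mapsto X_m$ of $\cM$ has realization $X$, and it is Reedy cofibrant because its latching maps are monomorphisms. Now apply \cite[18.6.6]{hirsch}.
\end{proof}

We construct model structures with the following form of Smith's theorem. Its accessibility hypothesis holds here by \cite[A.2.6.6]{htt}.

\begin{theorem}\cite[1.7]{beke}\label{smith}
Let $\mathcal D\subseteq\cM$ be a locally presentable full subcategory closed under filtered colimits, with the weak equivalences of $\cM$. Let $I$ be a set of maps in $\mathcal D$ such that:
\begin{enumerate}
\item every $I$-injective map is a weak equivalence; and
\item the $I$-cofibrations that are weak equivalences are closed under pushout and transfinite composition in $\mathcal D$.
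\end{enumerate}
Then $\mathcal D$ has a combinatorial model structure with these weak equivalences and with generating cofibrations $I$.
\end{theorem}

To recognize fibrant objects we use a version of the classical compression argument; compare \cite{di}. Given a monomorphism $A\to B$ and a map $a\colon A\to X$, let $X(B;a)$ be the fiber of $\Map(B,X)\to\Map(A,X)$ over $a$.

\begin{definition}
Let $f\colon X\to W$ be a map of injectively fibrant objects. A monomorphism $A\to B$ is $f$-\emph{compressible} if, for every $a\colon A\to X$, the map $X(B;a)\to W(B;fa)$ is surjective on components. It is $f$-\emph{exact} if these maps are all weak equivalences.
\end{definition}

\begin{lemma}\label{compress}
\begin{enumerate}
\item The $f$-compressible maps are closed under pushouts, retracts, and transfinite compositions.
\item The $f$-exact maps are closed under pushouts. If $A\subseteq B\subseteq C$ and $A\to B$ is $f$-exact, then $B\to C$ is $f$-exact if and only if $A\to C$ is.
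\item If $A\to B$ is $f$-exact, so is $A\times\Delta[m]\cup B\times\partial\Delta[m]\to B\times\Delta[m]$.
\item If $W$ is fibrant in $\cM$ and $A\to B$ is an $f$-compressible acyclic cofibration in $\cM$, then every map $A\to X$ extends to $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Pushouts and retracts are immediate. Let $A=B^0\to B^1\to\cdots$ be a transfinite sequence of $f$-compressible maps with colimit $B$, and let $b$ be a vertex of $W(B;fa)$. We construct compatible maps $l_\alpha\colon B^\alpha\to X$ and edges $H_\alpha$ of $\Map(B^\alpha,W)$ from $b|B^\alpha$ to $fl_\alpha$, starting with $l_0=a$ and $H_0$ degenerate. At limit stages take unions. At a successor stage, lift $H_\alpha$ along the Kan fibration $\Map(B^{\alpha+1},W)\to\Map(B^\alpha,W)$ to an edge $H'$ starting at $b|B^{\alpha+1}$. Its endpoint lies in the Kan complex $W(B^{\alpha+1};fl_\alpha)$, so it is joined there by an edge $H''$ to $fl_{\alpha+1}$ for some extension $l_{\alpha+1}$ of $l_\alpha$. Fill the horn formed by $H'$ and $H''$ over the simplex $s_1H_\alpha$, and let $H_{\alpha+1}$ be the third edge.

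(2) Pushouts do not change the fibers in question. Exactness of $A\to B$ says that $\Map(B,X)$ is the homotopy pullback of $\Map(A,X)\to\Map(A,W)\leftarrow\Map(B,W)$, so the second claim is the pasting law for homotopy pullbacks.

(3) Put $P=\Map(A,X)$. The map $\Map(B,X)\to P\times_{\Map(A,W)}\Map(B,W)$ is a weak equivalence between fibrant objects of $\SSets/P$. The spaces to be compared are the spaces of maps from $\Delta[m]$ into these two objects, over $P$ and relative to $\partial\Delta[m]$. They are therefore weakly equivalent.

(4) The space $W(B;fa)$ is nonempty, hence so is $X(B;a)$.
\end{proof}

\section{$\Theta_n$-spaces and Dwyer--Kan equivalences}

Fix $n\geq1$. The category $\Theta_0$ is terminal, and $\Theta_n$ has objects $[q](c_1,\dots,c_q)$ with $q\geq0$ and $c_i\in\Theta_{n-1}$. It is a full subcategory of the category of strict $n$-categories. We use the following facts from \cite{berger}, \cite{elegant}, and \cite[\S 5]{ara}. The category $\Theta_n$ is a Reedy category whose \emph{faces} are the monomorphisms and whose \emph{degeneracies} are the split epimorphisms. Every element of a presheaf on $\Theta_n$, or on $\Theta_n\times\Delta$, is uniquely a degeneracy of a nondegenerate element. Write $\partial\theta$ for the union of the proper faces of $\theta$. Any monomorphism $A\to B$ in $\sPSh(\Theta_n)$ is a transfinite composite of pushouts of the maps
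\[ i_{\theta,m}\colon\partial\theta\times\Delta[m]\cup\theta\times\partial\Delta[m]\to\theta\times\Delta[m], \]
one for each nondegenerate element of $B(\theta)_m$ not in $A$. The Reedy and injective model structures agree. In particular, $\Theta_n$-sets are injectively fibrant, since any map of discrete simplicial sets is a Kan fibration.

Let $\Sigma$ be Rezk's suspension functor $V[1]$, so that $\Sigma c=[1](c)$ \cite[\S4]{rezktheta}. The $k$-cell is $D_k=\Sigma^k[0]$, and $\partial D_k=\Sigma^k\varnothing$. A map $b\colon\partial D_k\to X$ determines an iterated mapping object $M_X(b)\in\sPSh(\Theta_{n-k})$ with
\begin{equation}\label{mapobj}
\Map(A,M_X(b))\cong X(\Sigma^kA;b).
\end{equation}
It is Reedy fibrant if $X$ is. The \emph{spine} $\Sp(\theta)\subseteq\theta$ is defined by $\Sp([0])=[0]$ and
\[ \Sp([q](c_1,\dots,c_q))=\Sigma\Sp(c_1)\amalg_{[0]}\cdots\amalg_{[0]}\Sigma\Sp(c_q). \]
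It is built from finitely many cells $\partial D_k\to D_k$, in order of dimension.

We identify $\Delta$ with its image under $\tau\colon\Delta\to\Theta_n$, $[q]\mapsto[q]([0],\dots,[0])$. There are adjoint functors $\tau_!\dashv\tau^*\dashv\tau_*$, with $\tau^*\tau_!\cong\id\cong\tau^*\tau_*$. The functor $\tau_!$ is precomposition with the projection $\Theta_n\to\Delta$, and $UX=\tau_!\tau^*X$ is the subobject of $X$ generated by the $X(t)$ with $t\in\Delta$. For a simplicial set $K$, let $K^t$ be the associated levelwise discrete simplicial space, and for a category $C$ let $NC=\operatorname{nerve}(C)^t$. Let $J=\tau_!NE$, where $E$ is the free-standing isomorphism.

\begin{definition}
A Reedy fibrant $X$ is a \emph{$\Theta_n$-Segal space} if $X(\theta)\to\Map(\Sp(\theta),X)$ is a weak equivalence for all $\theta$. It is \emph{complete in dimension $i$} if $X(D_i)\to\Map(\Sigma^iJ,X)$ is a weak equivalence, and it is a \emph{$\Theta_n$-space} if this holds for all $0\leq i<n$.

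For $0\leq j<n$, a \emph{$T_j$-Segal category} is a $\Theta_n$-Segal space $X$ such that $X(D_i)$ is discrete for $i\leq j$ and $X$ is complete in dimension $i$ for $j<i<n$.
\end{definition}

The last notion is the $\Theta_n$-$T_j$-Segal category of \cite[8.3]{disc}. Representable presheaves are $\Theta_n$-spaces, being nerves of strict $n$-categories whose only invertible cells are identities.

\begin{theorem}\cite[8.1]{rezktheta}
There is a cartesian localization $\css$ of $\sPSh(\Theta_n)$ whose fibrant objects are the $\Theta_n$-spaces.
\end{theorem}

Unless we say otherwise, weak equivalences in $\sPSh(\Theta_n)$ are those of $\css$.

\begin{theorem}\cite[\S 8]{ara}\label{arathm}
The $n$-quasi-categories are the fibrant objects of a model structure on $\Theta_n$-sets whose cofibrations are the monomorphisms. Its inclusion into $\css$ is a left Quillen equivalence, and so preserves and reflects weak equivalences.
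\end{theorem}

Tuominen, extending results of Rezk \cite[7.7]{rezk} and Bergner \cite[\S6]{disc}, proves that the weak equivalences between $\Theta_n$-Segal spaces are the Dwyer--Kan equivalences: the maps that are essentially surjective on cells of each dimension below $n$ and fully faithful on $n$-cells. We need only the case of a complete target $W$. There, parallel $k$-cells with boundary $b$ are equivalent exactly when they lie in the same component of $W(D_k;b)$, and the theorem reads as follows.

\begin{theorem}\cite[1.3]{tuominen}\label{dk}
Let $X$ be a $\Theta_n$-Segal space and $W$ a $\Theta_n$-space. A map $f\colon X\to W$ is a weak equivalence if and only if $\partial D_k\to D_k$ is $f$-compressible for $0\leq k<n$ and $f$-exact for $k=n$.
\end{theorem}

We close the section with a standard fact about free categories.

\begin{lemma}\label{free}
Let $F$ be obtained from a small category $C$ by freely adjoining a set of objects and then a set of arrows. Let $K$ be obtained from $\operatorname{nerve}(C)$ by adjoining the corresponding vertices and edges. Then $\tau_!K^t\to\tau_!NF$ is an acyclic cofibration in $\css$.
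\end{lemma}

\begin{proof}
The map is a monomorphism, by the description of the arrows of $F$ as words. Let $\mathfrak C$ be the left adjoint of the homotopy coherent nerve. The map $\mathfrak CK\to F$ is a pushout of the weak equivalence $\mathfrak C\operatorname{nerve}(C)\to C$ along a cofibration. It is thus a weak equivalence of simplicial categories by left properness \cite[A.3.2.4]{htt}, and so $K\to\operatorname{nerve}(F)$ is a categorical equivalence \cite[2.2.5.1]{htt}. Finally, $(-)^t$ is left Quillen to complete Segal spaces \cite[4.11]{jt}, and $\tau_!$ is left Quillen from there to $\css$.
\end{proof}

The simplicial space $\tau^*\theta$ is the nerve of the underlying category of $\theta$, and this category is free on the graph $\tau^*\Sp(\theta)$. Hence, for every small category $C$,
\begin{equation}\label{spine}
\begin{gathered}
U\Sp(\theta)\to U\theta\text{ is an acyclic cofibration, and}\\
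\Map(\tau^*\theta,NC)\cong\Map(\tau^*\Sp(\theta),NC).
\end{gathered}
\end{equation}

\section{Diagrams that are discrete at a set of objects}

In this section $\cC$ is any small category and $T\subseteq\ob(\cC)$.

\begin{definition}
An object $X$ of $\sPSh(\cC)$ is $T$-\emph{discrete} if $X(t)$ is discrete for all $t\in T$. Such objects form a full subcategory $\sPSh_T(\cC)$. A monomorphism $A\to B$ in $\sPSh(\cC)$ is $T$-\emph{free} if $A(t)=B(t)$ for all $t\in T$.
\end{definition}

For any $W$, define a subobject $R_TW\subseteq W$ by
\[ (R_TW)(c)_m=\{x\in W(c)_m\mid u^*x\in W(t)_0\text{ for all }u\colon t\to c\text{ with }t\in T\}, \]
where $W(t)_0\subseteq W(t)_m$ by the iterated degeneracy. Note that $(R_TW)_0=W_0$.

\begin{prop}\label{basic}
\begin{enumerate}
\item The category $\sPSh_T(\cC)$ is closed in $\sPSh(\cC)$ under limits, colimits, subobjects, and quotients. It is locally presentable and cartesian closed, and $R_T$ is right adjoint to its inclusion.
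\item Its monomorphisms are the $I_T$-cofibrations for some set $I_T$.
\item If $A\to B$ is $T$-free, then $\Map(B,R_TW)\to\Map(A,R_TW)$ is a pullback of $\Map(B,W)\to\Map(A,W)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Discrete simplicial sets have these closure properties. The subcategory consists of the objects orthogonal to the maps $t\times\Delta[m]\to t$, so it is locally presentable. The object $R_TW$ is $T$-discrete, and any map to $W$ from a $T$-discrete object factors through it. It follows that $R_T(Y^X)$ is an internal hom.

(2) Let $I_T$ consist of the inclusions $K\subseteq L$ where $L$ is a $T$-discrete quotient of some $c\times\Delta[m]$. Given $A\subseteq B$, well-order the elements of $B$ and adjoin the subobjects $L$ that they generate one at a time. Each step $A'\to A'\cup L$ is a pushout of $A'\cap L\to L$. Conversely, monomorphisms are closed under pushouts, retracts, and transfinite compositions.

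(3) Whether a map $B\times\Delta[m]\to W$ factors through $R_TW$ depends only on its components at the objects of $T$.
\end{proof}

For a presheaf of sets $L$, let $L^T\subseteq L$ be generated by the sets $L(t)$ with $t\in T$. The next result tells us when two sets impose the same condition. Since $D_i$ is a retract of $D_j$ for $i\leq j$, it contains the observation in \cite[8.4]{disc} that discreteness of cells propagates downward.

\begin{prop}\label{distinct}
Every $T$-discrete object is discrete at $c$ if and only if $c$ is a retract of an object of $T$.
\end{prop}

\begin{proof}
Retracts of discrete simplicial sets are discrete. If $c$ is not a retract of an object of $T$, then $\id_c\notin c^T$. The pushout of $c^T\leftarrow c^T\times\Delta[1]\to c\times\Delta[1]$ is then $T$-discrete, and its value at $c$ contains a copy of $\Delta[1]$.
\end{proof}

\section{Model structures and their comparison}

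Let $\cM$ be a localization of $\sPSh(\cC)$.

\begin{definition}
An \emph{interval} for $\cM$ is a presheaf of sets $J$, with a monomorphism $\{0\}\amalg\{1\}\to J$ from two copies of the terminal object, such that $X\times J\to X$ is a weak equivalence for all $X$.
\end{definition}

The two ends of a $J$-homotopy $X\times J\to Y$ agree in the homotopy category of $\cM$. Thus $J$-homotopy equivalences are weak equivalences.

\begin{theorem}\label{existence}
The following are equivalent.
\begin{enumerate}
\item The model category $\cM$ has an interval.
\item For every $T\subseteq\ob(\cC)$, there is a combinatorial model structure $\cM_T$ on $\sPSh_T(\cC)$ whose cofibrations are the monomorphisms and whose weak equivalences are those of $\cM$.
\end{enumerate}
In this case each $\cM_T$ is left proper, and it is cartesian if $\cM$ is.
\end{theorem}

\begin{proof}
Assume (1), and apply Theorem \ref{smith} to $I_T$. Its second condition holds because colimits are computed in $\cM$. For the first, let $p\colon X\to Y$ lift against all monomorphisms of $T$-discrete objects. Lifting against $\varnothing\to Y$ gives a section $s$. Lifting against $X\amalg X\to X\times J$ gives a $J$-homotopy from $\id_X$ to $sp$. Hence $p$ is a weak equivalence. All objects of $\cM_T$ are cofibrant, so it is left proper. Products and pushouts are computed in $\cM$, so the pushout-product axiom is inherited.

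Assume (2) for $T=\ob(\cC)$. The subobject classifier $\Omega$ of the category of presheaves of sets is injective and has two disjoint points. For a presheaf of sets $X$, the map $X\times\Omega\to X$ is thus an acyclic fibration in $\cM_T$. By Lemma \ref{realization}, $\Omega$ is an interval.
\end{proof}

Assume from now on that $\cM$ has an interval $J$. The comparison rests on the fact that a deformation retraction of $W_m$ onto $W_0$ automatically respects every discreteness condition.

\begin{prop}\label{vertices}
If $W$ is injectively fibrant, then both inclusions $W_0\to R_TW\to W$ are weak equivalences.
\end{prop}

\begin{proof}
Let $v\colon W_m\to W_0$ be evaluation at the vertex $0$. For an inclusion $K\subseteq L$ of presheaves of sets, $K\times\Delta[m]\cup L\times\{0\}\to L\times\Delta[m]$ is an injective acyclic cofibration. Hence $v$ lifts against $K\to L$. Lifting against
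\[ W_m\times\{0,1\}\cup W_0\times J\to W_m\times J \]
produces $H\colon W_m\times J\to W_m$ with $H(x,0)=x$, with $H(x,1)=vx$, and with $H(y,e)=y$ whenever $y$ lies in $W_0$.

Let $x\in(R_TW)_m(c)$ and $e\in J(c)$. For $u\colon t\to c$ with $t\in T$, the element $u^*x$ lies in $W_0$, so
\[ u^*H(x,e)=H(u^*x,u^*e)=u^*x\in W_0(t). \]
Therefore $H$ restricts to a deformation retraction of $(R_TW)_m$ onto $W_0$. By Lemma \ref{realization}, $W_0\to R_TW$ is a weak equivalence. The case $T=\varnothing$ shows that $W_0\to W$ is one, and the two-out-of-three property finishes the proof.
\end{proof}

\begin{theorem}\label{comparison}
For $T'\subseteq T$, the inclusion $\cM_T\to\cM_{T'}$ is a left Quillen equivalence. The fibrant objects of $\cM_T$ are the retracts of the objects $R_TW$ with $W$ fibrant in $\cM$.
\end{theorem}

\begin{proof}
The inclusion has right adjoint $R_T$, preserves cofibrations, and preserves and reflects weak equivalences. For $T'=\varnothing$, its counit at a fibrant object is a weak equivalence by Proposition \ref{vertices}, so it is a Quillen equivalence \cite[1.3.16]{hovey}. The general case follows by two-out-of-three for Quillen equivalences.

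The right Quillen functor $R_T$ preserves fibrant objects. Conversely, let $X$ be fibrant in $\cM_T$ and choose an acyclic cofibration $X\to W$ with $W$ fibrant in $\cM$. Then $X\to R_TW$ is an acyclic cofibration in $\cM_T$, so it has a retraction.
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{main}
For every $T\subseteq\ob(\Theta_n)$ there is a cartesian, left proper, combinatorial model structure $\css_T$ on $\sPSh_T(\Theta_n)$, whose cofibrations are the monomorphisms and whose weak equivalences are those of $\css$. Moreover:
\begin{enumerate}
\item for $T'\subseteq T$, the inclusion $\css_T\to\css_{T'}$ is a left Quillen equivalence;
\item $T=\varnothing$ gives Rezk's model, and $T=\ob(\Theta_n)$ gives Ara's; and
\item two sets give the same model if and only if they have the same closure under retracts.
\end{enumerate}
\end{theorem}

\begin{proof}
The map $J\to D_0$ is a weak equivalence in the cartesian model category $\css$, in which all objects are cofibrant. So $J=\tau_!NE$ is an interval. Apply Theorems \ref{existence}, \ref{comparison}, and \ref{arathm}, and Proposition \ref{distinct}.
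\end{proof}

\section{The fibrant objects}

In this section $T\subseteq\ob(\Theta_n)$ is \emph{closed under faces}: if $\theta'\to\theta$ is a face and $\theta\in T$, then $\theta'\in T$. Examples are $T_j$ and $\Delta$. Such a set is closed under retracts, and an element of a $\Theta_n$-set $L$ lies in $L^T$ exactly when it is a degeneracy of a nondegenerate element of some $L(t)$ with $t\in T$. It follows that $K^T=K\cap L^T$ for $K\subseteq L$, and that $\partial\theta\to\theta$ is $T$-free for $\theta\notin T$.

For an inclusion $K\subseteq L$ of $\Theta_n$-sets, put
\[ \Cyl_KL=(L\times J)\amalg_{K\times J}K. \]
The map $L\amalg_KL\to\Cyl_KL$ is a monomorphism, which is $T$-free if $K\to L$ is. The projection $\Cyl_KL\to L$ is a weak equivalence by gluing.

\begin{definition}
A Reedy fibrant $X$ is \emph{$J$-complete along} $K\subseteq L$ if $\Map(L,X)\to\Map(\Cyl_KL,X)$ is a weak equivalence. It is \emph{$J$-complete at} $\theta$ if it is $J$-complete along $\partial\theta\subseteq\theta$.
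\end{definition}

At $\theta=D_0$ this is Rezk's completeness in dimension $0$. A $\Theta_n$-space is $J$-complete along every inclusion.

\begin{theorem}\label{fibrant}
Let $T$ be closed under faces. A $T$-discrete $X$ is fibrant in $\css_T$ if and only if:
\begin{enumerate}
\item $X$ is Reedy fibrant;
\item the $\Theta_n$-set $X_0$ is an $n$-quasi-category; and
\item $X$ is $J$-complete at every $\theta\notin T$.
\end{enumerate}
\end{theorem}

The proof uses two lemmas.

\begin{lemma}\label{along}
If $X$ satisfies \textup{(1)} and \textup{(3)}, then it is $J$-complete along every $T$-free inclusion of $\Theta_n$-sets.
\end{lemma}

\begin{proof}
Call $g$ an $X$-equivalence if $\Map(g,X)$ is a weak equivalence. Since $X$ is injectively fibrant, $X$-equivalences satisfy gluing. Put $\Phi L=\Cyl_{L^T}L$. The functor $L\mapsto L^T$, and hence $\Phi$, preserves monomorphisms, coproducts, unions of chains, and pushouts along coproducts of the maps $\partial\theta\to\theta$. If $K\subseteq L$ is $T$-free, then $K^T=L^T$, and so
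\begin{equation}\label{phi}
\Cyl_KL\cong\Phi L\amalg_{\Phi K}K.
\end{equation}

We claim that $\Phi L\to L$ is an $X$-equivalence for every $L$. Suppose that this holds when the nondegenerate elements of $L$ have degree less than $d$, and let $\theta$ have degree $d$. If $\theta\in T$, then $\Phi\theta=\theta$. Otherwise, $\Phi\theta\to\Cyl_{\partial\theta}\theta$ is an $X$-equivalence by \eqref{phi} and the inductive hypothesis, and $\Cyl_{\partial\theta}\theta\to\theta$ is one by (3). So the claim holds for $\theta$. Gluing gives the inductive step, and then the claim for all $L$.

For $T$-free $K\subseteq L$, it now follows from \eqref{phi} that $\Phi L\to\Cyl_KL$ is an $X$-equivalence. By two-out-of-three, so is $\Cyl_KL\to L$.
\end{proof}

\begin{lemma}\label{exactness}
Let $X$ satisfy \textup{(1)--(3)}, and let $f\colon X\to W$ be a weak equivalence to a $\Theta_n$-space. Then every inclusion $K\subseteq L$ of $\Theta_n$-sets is $f$-compressible, and it is $f$-exact if it is $T$-free.
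\end{lemma}

\begin{proof}
By Proposition \ref{vertices}, $X_0\to W_0$ is a weak equivalence. Both objects are $n$-quasi-categories, the second by Theorem \ref{comparison}. For $b\colon K\to X$, let $[L,X_0]_b$ be the set of extensions of $b$ to $L$, modulo $J$-homotopy relative to $K$. Since $\Cyl_KL$ is a cylinder object for $L$ under $K$ in Ara's model structure, $[L,X_0]_b\to[L,W_0]_{fb}$ is a bijection.

Suppose that $X$ is $J$-complete along $K\subseteq L$. Taking fibers over $b$ shows that
\[ X(L;b)\to X(\Cyl_KL;b)\to X(L;b)\times X(L;b) \]
is a path object. We obtain natural bijections
\begin{equation}\label{groups}
\begin{aligned}
\pi_0X(L;b)&\cong[L,X_0]_b,\\
\pi_{k+1}(X(L;b),x)&\cong\pi_k\big(X(\Cyl_KL;(x,x)),\bar x\big),
\end{aligned}
\end{equation}
where $(x,x)$ is the map out of $L\amalg_KL$ and $\bar x$ is the constant homotopy.

These formulas hold for $W$ and every $K\subseteq L$, and the first of them then proves compressibility. By Lemma \ref{along}, they hold for $X$ when $K\subseteq L$ is $T$-free. In that case $X(L;b)\to W(L;fb)$ is bijective on $\pi_0$. Since $L\amalg_KL\to\Cyl_KL$ is again $T$-free, the second formula shows by induction on $k$, for all $T$-free inclusions at once, that the map is bijective on $\pi_k$ at every basepoint.
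\end{proof}

\begin{proof}[Proof of Theorem \ref{fibrant}]
The three conditions are stable under retracts. For necessity we may therefore take $X=R_TW$, with $W$ a $\Theta_n$-space. Then $X_0=W_0$ is an $n$-quasi-category. For $\theta\in T$, the matching map $X(\theta)\to\Map(\partial\theta,X)$ is a map of discrete simplicial sets, since all faces of $\theta$ lie in $T$. For $\theta\notin T$, it is a fibration by Proposition \ref{basic}(3). The same proposition, applied to the $T$-free acyclic cofibration $\theta\to\Cyl_{\partial\theta}\theta$ at one end, gives (3).

For sufficiency, choose a weak equivalence $f\colon X\to W$ to a $\Theta_n$-space, and let $A\to B$ be an acyclic cofibration in $\css_T$. As $B$ is $T$-discrete, $A\to B$ is built from maps $i_{\theta,m}$ with $m=0$ or $\theta\notin T$. These maps are $f$-compressible by Lemmas \ref{exactness} and \ref{compress}(3). By parts (1) and (4) of Lemma \ref{compress}, every map $A\to X$ extends to $B$.
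\end{proof}

\section{Segal conditions in the presence of discreteness}

We now compare these fibrant objects with the $T_j$-Segal categories. Call $X$ \emph{1-strict} if $\tau^*X\cong NC$ for a small category $C$, its \emph{underlying category}. We regard $\Theta_0=\{D_0\}$ and $\Theta_1=\Delta$ as subcategories of $\Theta_n$. The following result is proved in Section \ref{deferred}.

\begin{prop}\label{key}
Let $X$ be a $T_j$-Segal category, where either $j=0$, or $j=1$ and $X$ is 1-strict. Let $f\colon X\to W$ be a weak equivalence to a $\Theta_n$-space. Then $\partial\theta\to\theta$ is $f$-exact for every $\theta\notin\Theta_j$.
\end{prop}

It lets us recover the case $j=0$ of \cite[8.7]{disc}.

\begin{theorem}\label{jzero}
The fibrant objects of $\css_{T_0}$ are the $T_0$-Segal categories.
\end{theorem}

\begin{proof}
A fibrant object is Reedy fibrant by Theorem \ref{fibrant}, and is a retract of some $R_{T_0}W$. The acyclic cofibrations $\Sp(\theta)\to\theta$, and $D_i\to\Sigma^iJ$ for $i\geq1$, are $T_0$-free. Proposition \ref{basic}(3) thus gives the Segal and completeness conditions.

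Conversely, let $X$ be a $T_0$-Segal category and $f\colon X\to W$ a weak equivalence to a $\Theta_n$-space. A cofibration in $\css_{T_0}$ is built from $\varnothing\to D_0$ and the maps $i_{\theta,m}$ with $\theta\neq D_0$. The first is $f$-compressible by Theorem \ref{dk}, and the others by Proposition \ref{key} and Lemma \ref{compress}(3). So $X$ is fibrant by Lemma \ref{compress}.
\end{proof}

No larger set behaves in this way, however the weak equivalences are chosen.

\begin{prop}\label{nogo}
Suppose that $T$ contains an object other than $D_0$. Any model structure on $\sPSh_T(\Theta_n)$ whose cofibrations are the monomorphisms has a fibrant object that is not a $\Theta_n$-Segal space.
\end{prop}

\begin{proof}
The object $D_1$ is a retract of every $\theta\neq D_0$, so $T$-discrete objects are discrete at $D_1$. Let $K$ be the $\Theta_n$-set obtained by gluing two copies of $\tau[2]$ along their spines. Consider a map from $K$ to a $T$-discrete $\Theta_n$-Segal space $X$. The two triangles have the same image under the weak equivalence
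\[ X(\tau[2])\to X(D_1)\times_{X(D_0)}X(D_1), \]
so they lie in one component. Their long edges then lie in one component of the discrete space $X(D_1)$, and are equal. Thus $K\to X$ is not a monomorphism. But $K$ has a cofibration to some fibrant object.
\end{proof}

In particular, conditions (2) and (3) of \cite[8.7]{disc} are incompatible when $j\geq1$. One might still hope that the $T_j$-Segal categories model $(\infty,n)$-categories in some other way. For $j\geq2$ they cannot.

\begin{theorem}\label{sphere}
Let $n\geq2$, and let $X$ be a $\Theta_n$-Segal space with $X(D_2)$ discrete. Suppose that $X$ is weakly equivalent to the constant diagram at a connected Kan complex $Y$. Then there are an abelian group $A$ and a map $K(A,2)\to Y$ that is surjective on $\pi_2$. In particular, $Y$ is not equivalent to $S^2$.
\end{theorem}

\begin{proof}
Let $W$ be a Reedy fibrant replacement of the constant diagram at $Y$. It is a $\Theta_n$-space \cite[\S 11]{rezktheta}, so there is a weak equivalence $f\colon X\to W$. By Theorem \ref{dk}, $X$ has an object $x$. Write $x$ also for the constant map $\partial D_2\to X$, and let $M$ be the set $X(D_2;x)$. By the same theorem, $M\to\pi_0W(D_2;fx)$ is surjective.

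The spaces $X(D_0)$ and $X(D_1)$ are retracts of $X(D_2)$, hence discrete. For $\theta\in\Theta_2$, the Segal condition then shows that $X(\theta)$ is weakly equivalent to the set $\Hom(\Sp(\theta),X)$. So $\theta\mapsto\pi_0X(\theta)$ satisfies the strict Segal condition on $\Theta_2$, and is the nerve of a strict 2-category \cite[1.12]{bergernerve}. The set $M$ is the monoid of endomorphisms of $\id_x$ in this 2-category. It is commutative, by the Eckmann--Hilton argument.

Restrict along $d\colon\Delta\times\Delta\to\Theta_n$, given by $([p],[q])\mapsto[p]([q],\dots,[q])$, and write $|-|$ for the homotopy colimit over $(\Delta\times\Delta)^{\op}$. The bisimplicial set $\pi_0d^*X$ contains the double bar construction $([p],[q])\mapsto M^{pq}$. Its preimage $Z\subseteq d^*X$ is levelwise equivalent to it, so $|Z|\simeq B(BM)$. If $A$ is the group completion of $M$, then $BM\to BA$ is a map of connected H-spaces. It is a homology isomorphism because $\mathbb Z[A]$ is a localization of $\mathbb Z[M]$, and so it is a weak equivalence. We obtain a map
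\[ K(A,2)\simeq|Z|\to|d^*W|\simeq Y. \]

Let $S$ be the bisimplicial set represented by $([1],[1])$, with its boundary collapsed to a point, so that $|S|\simeq S^2$. The space of maps from that boundary to $d^*W$ is
\[ W(D_1)^2\times_{W(D_0)^4}W(D_0)^2\cong\Map(\partial D_2,W). \]
By Reedy fibrancy of $W$, this is a homotopy pullback and $W(D_2)$ maps to it by a fibration. Hence $W(D_2;fx)$ is the derived space of pointed maps $S\to d^*W$. Since $d^*W$ is levelwise equivalent to a constant diagram, applying $|-|$ identifies this space with $\Omega^2Y$. Each element of $M$ defines a pointed map $S\to Z$, and we have seen that these account for all components of $W(D_2;fx)$. Therefore $\pi_2|Z|\to\pi_2Y$ is surjective.

If $Y\simeq S^2$, then the identity of $S^2$ factors up to homotopy through $K(A,2)$. This is impossible, since $\pi_3S^2\neq0$.
\end{proof}

\section{A model structure for $T_1$-Segal categories}

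The remaining case is $j=1$, so let $n\geq2$. The proof of Proposition \ref{nogo} shows that a discrete space of edges forces strict equations between composites. We therefore build these equations into the objects, and allow only cofibrations that impose no new ones.

Let $\cP\subseteq\sPSh(\Theta_n)$ be the full subcategory of 1-strict objects. It is defined by orthogonality to the maps $\tau[q]\times\Delta[m]\to\tau[q]$ and $\Sp(\tau[q])\to\tau[q]$. Hence it is locally presentable and closed under filtered colimits.

For $\theta\notin\Delta$, let $i'_{\theta,m}$ be obtained from $i_{\theta,m}$ by collapsing $U\theta\times\Delta[m]$ to $U\theta$ in both source and target. This is a $\Delta$-free map in $\cP$. A map from the source or target of $i_{\theta,m}$ to an object of $\cP$ factors uniquely through the collapse. Put
\[ I=\{\varnothing\to D_0,\ \partial D_1\to D_1\}\cup\{i'_{\theta,m}\mid\theta\notin\Delta,\ m\geq0\}. \]

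Let $A\in\cP$ have underlying category $C$. Pushouts of $A$ in $\cP$ along $\varnothing\to D_0$ or $i'_{\theta,m}$ are computed in $\sPSh(\Theta_n)$. In particular, every $\Delta$-free monomorphism out of $A$ is an $I$-cofibration in $\cP$. The pushout in $\cP$ along $\partial D_1\to D_1$ is
\[ A[e]=A\amalg_{\tau_!NC}\tau_!N(C[e]), \]
where $C[e]$ is obtained by freely adjoining an arrow. By Lemma \ref{free},
\begin{equation}\label{arrow}
A\amalg_{\partial D_1}D_1\to A[e]\text{ is an acyclic cofibration in }\css.
\end{equation}
Thus all $I$-cofibrations are monomorphisms.

\begin{theorem}\label{strictmc}
There is a left proper combinatorial model structure on $\cP$ in which:
\begin{enumerate}
\item the weak equivalences are those of $\css$;
\item the cofibrations are generated by $I$; and
\item the fibrant objects are the 1-strict $T_1$-Segal categories.
\end{enumerate}
\end{theorem}

We first verify the hypotheses of Theorem \ref{smith}.

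\begin{lemma}\label{hopush}
A pushout square in $\cP$ along an $I$-cofibration is a homotopy pushout square in $\css$.
\end{lemma}

\begin{proof}
Homotopy pushout squares are stable under pasting, unions of chains, and retracts, so it suffices to attach one generator. Only $A\to A[e]$ needs an argument. Given $A\to A'$, consider
\[ A'\amalg_{\partial D_1}D_1\to A'\amalg_AA[e]\to A'[e], \]
with pushouts taken in $\sPSh(\Theta_n)$. The first map and the composite are weak equivalences by \eqref{arrow}, so the second map is too.
\end{proof}

\begin{lemma}\label{injective}
Every $I$-injective map $p\colon X\to Y$ in $\cP$ is a weak equivalence.
\end{lemma}

\begin{proof}
The underlying functor $C'\to C$ of $p$ is full and surjective on objects. Let $q\colon\tau_*NC'\to\tau_*NC$ be the induced map of $\Theta_n$-sets. Then $p$ factors through the pullback $q^*Y=Y\times_{\tau_*NC}\tau_*NC'$.

The map $X\to q^*Y$ lifts against $i_{\theta,m}$ for $\theta\in\Delta$, because $\tau^*$ takes it to an isomorphism. It lifts against $i_{\theta,m}$ for $\theta\notin\Delta$, because $p$ does and $\tau^*i_{\theta,m}$ is an isomorphism. So it is a levelwise weak equivalence.

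It remains to show that $q^*Z\to Z$ is a weak equivalence for every $Z$ over $\tau_*NC$. By Lemma \ref{realization} we may assume that $Z$ is a $\Theta_n$-set. Since $q^*$ preserves colimits and monomorphisms, induction on skeleta and gluing reduce us to $Z=\theta$. By \eqref{spine}, the source and target of $q$ satisfy the strict Segal condition, and hence so does the $\Theta_n$-set $q^*\theta$. On $k$-cells with a given boundary, $q$ is surjective for $k=0,1$ and bijective for $k\geq2$. The same then holds for $q^*\theta\to\theta$. As $n\geq2$, Theorem \ref{dk} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strictmc}]
Lemma \ref{hopush} shows that the $I$-cofibrations that are weak equivalences are stable under pushout. Transfinite composites are computed in $\css$. Together with Lemma \ref{injective} and Theorem \ref{smith}, this gives the model structure. It is left proper by Lemma \ref{hopush}.

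Suppose that $X$ is fibrant. If $A\to B$ is a $\Delta$-free acyclic cofibration in $\css$, then every map $A\to X$ extends to $B$, since $X\to X\amalg_AB$ is an acyclic cofibration in $\cP$. Pushout-products of $\Delta$-free maps with inclusions of simplicial sets are $\Delta$-free. Hence, for any $\Delta$-free $A\to B$, the map $\Map(B,X)\to\Map(A,X)$ is a fibration, which is acyclic if $A\to B$ is a weak equivalence. We apply this three times.

First, the maps $\partial\theta\to\theta$ with $\theta\notin\Delta$ show that $X$ is Reedy fibrant, the other matching maps being maps of discrete simplicial sets. Second, the maps $D_i\to\Sigma^iJ$ give completeness in dimensions $i\geq2$. Third, consider
\[ \Sp(\theta)\to\Sp(\theta)\cup U\theta\to\theta. \]
The first map is a pushout of $U\Sp(\theta)\to U\theta$. By \eqref{spine}, it is a weak equivalence and $\Map(-,X)$ takes it to an isomorphism. The second map is then a $\Delta$-free acyclic cofibration, and the Segal condition follows.

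Conversely, let $X$ be a 1-strict $T_1$-Segal category and $f\colon X\to W$ a weak equivalence to a $\Theta_n$-space. By Lemma \ref{compress}, it suffices to show that the pushouts in $\cP$ of maps in $I$ are $f$-compressible. For $\varnothing\to D_0$ use Theorem \ref{dk}, and for $i'_{\theta,m}$ use Proposition \ref{key} and Lemma \ref{compress}(3). The map $A\to A[e]$ factors through $A\amalg_{\partial D_1}D_1$, and the first factor is $f$-compressible by Theorem \ref{dk}. So is the second factor, the map in \eqref{arrow}: maps to $X$ extend along it, and the corresponding fibers for $W$ are contractible.
\end{proof}

Finally, we show that this model structure has the right homotopy theory, and that the same holds for $T_1$-Segal categories without any strictness assumption.

\begin{theorem}\label{jone}
Let $\cN$ be the category $\cP$, the category of $T_1$-Segal categories, or their intersection. The inclusion $\cN\to\css$ induces an equivalence between the $\infty$-categories obtained by inverting the weak equivalences.
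\end{theorem}

\begin{proof}
Consider pairs $(Z,C)$, where $Z\in\sPSh(\Theta_n)$ and $C$ is a small category equipped with a map $NC\to\tau^*Z$. We associate to such a pair, functorially, a 1-strict $T_1$-Segal category $Q=Q(Z,C)$.

Let $Z\to W$ be a functorial fibrant replacement in $\css$. Form a category $F$ from $C$ in two steps. First adjoin an object for each vertex of $W(D_0)$, so that every object, old or new, has an image in $W$. Then, for each pair of objects $u,v$, freely adjoin an arrow $u\to v$ for each vertex of $W(D_1;(u,v))$. With $K$ as in Lemma \ref{free}, we have a map $\tau_!K^t\to W$. Let $W'$ be a functorial fibrant replacement of $W\amalg_{\tau_!K^t}\tau_!NF$. By Lemma \ref{free}, $W\to W'$ is a weak equivalence of $\Theta_n$-spaces, hence a levelwise one. Define
\[ Q=W'\times_{\tau_*\tau^*W'}\tau_*NF. \]

We have $\tau^*Q\cong NF$, so $Q$ is 1-strict. For any $A$,
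\[ \Map(A,Q)\cong\Map(A,W')\times_{\Map(UA,W')}\Map(\tau^*A,NF), \]
and this is a homotopy pullback. With \eqref{spine}, it gives the Segal condition for $Q$. It also shows that, for $\Delta$-free $A\to B$, the map $\Map(B,Q)\to\Map(A,Q)$ is a pullback of the corresponding map for $W'$. As in the previous proof, $Q$ is therefore Reedy fibrant and complete in dimensions $i\geq2$.

For the same reason, $Q(D_k;b)\to W'(D_k;b)$ is an isomorphism for $k\geq2$. For $k=0,1$ it is surjective on components, by the construction of $F$ and because $W\to W'$ is a levelwise equivalence. By Theorem \ref{dk}, we obtain natural weak equivalences
\begin{equation}\label{zigzag}
Z\to W'\leftarrow Q(Z,C).
\end{equation}

The functor $Q(-,\varnothing)\colon\css\to\cN$ thus preserves weak equivalences, and by \eqref{zigzag} its composite with the inclusion is naturally equivalent to the identity of $\css$. For the other composite we need a zigzag inside $\cN$. If $X\in\cN$, then $\tau^*X\to\pi_0\tau^*X$ is a levelwise equivalence onto the nerve of a category $C_X$. The pushout
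\[ \bar X=X\amalg_{UX}\tau_!NC_X \]
is 1-strict with underlying category $C_X$, and $X\to\bar X$ is a levelwise equivalence. In the construction of $Q(\bar X,C_X)$, the maps $\bar X\to W'$ and $NC_X\to NF$ are compatible, so they define $\bar X\to Q(\bar X,C_X)$. We obtain natural maps in $\cN$
\[ X\to Q(\bar X,C_X)\leftarrow Q(X,\varnothing), \]
and they are weak equivalences by \eqref{zigzag} and two-out-of-three.
\end{proof}

\begin{remark}
We do not claim that the model structure on $\cP$ is cartesian. For $j=1$, Theorem \ref{main} provides a cartesian model and Theorem \ref{strictmc} provides one whose fibrant objects satisfy the Segal conditions. Proposition \ref{nogo} shows that these cannot be the same model.
\end{remark}

\section{Proof of Proposition \ref{key}}\label{deferred}

Let $f\colon X\to W$ and $j\in\{0,1\}$ be as in the proposition. We treat cells first, and then general objects.

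\begin{lemma}\label{cells}
The map $\partial D_k\to D_k$ is $f$-exact for $j<k\leq n$.
\end{lemma}

\begin{proof}
For $k=n$ this is part of Theorem \ref{dk}. Let $j<k<n$ and $b\colon\partial D_k\to X$. The functor $\Sigma^k$ takes spine inclusions to spine inclusions, and takes $\Sigma^iJ\to D_i$ to $\Sigma^{k+i}J\to D_{k+i}$. Since $X$ is complete in all dimensions from $k$ to $n-1$, it follows from \eqref{mapobj} that $M_X(b)$ is a $\Theta_{n-k}$-space. So is $M_W(fb)$.

We also have $\Sigma^k\partial D_i=\partial D_{k+i}$. Hence the conditions of Theorem \ref{dk} for $f$ imply the same conditions for $M_X(b)\to M_W(fb)$. This map is then a weak equivalence between fibrant objects, so a levelwise one. Its value at $D_0$ is $X(D_k;b)\to W(D_k;fb)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
For a $\Theta_n$-set $L$, write $U_jL=L^{\Theta_j}$. Thus $U_0L$ is the set of objects of $L$, and $U_1L=UL$. We use Lemma \ref{compress}(2) throughout.

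The inclusion $U_j\Sp(\theta)\to\Sp(\theta)$ attaches finitely many cells of dimension greater than $j$, so it is $f$-exact by Lemma \ref{cells}. The inclusion $\Sp(\theta)\to\theta$ is $f$-exact, because the fibers for both $X$ and $W$ are contractible. Hence $U_j\Sp(\theta)\to\theta$ is $f$-exact.

Next, $U_j\Sp(\theta)\to U_j\theta$ is $f$-exact. For $j=0$ it is the identity. For $j=1$, by \eqref{spine}, the fibers for the 1-strict object $X$ are points and those for $W$ are contractible. It follows that $U_j\theta\to\theta$ is $f$-exact for every $\theta$.

Now let $\theta\notin\Theta_j$, and assume the proposition for objects of lower degree. We have $U_j\theta\subseteq\partial\theta$, and this inclusion is a finite composite of pushouts of maps $\partial\theta'\to\theta'$, one for each proper face $\theta'\to\theta$ with $\theta'\notin\Theta_j$. It is $f$-exact by the inductive hypothesis. Since $U_j\theta\to\theta$ is $f$-exact as well, so is $\partial\theta\to\theta$.
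\end{proof}

\begin{thebibliography}{99}

\bibitem{ara} D. Ara, Higher quasi-categories vs higher Rezk spaces, \emph{J. K-Theory} 14 (2014), 701--749.

\bibitem{af} D. Ayala and J. Francis, Flagged higher categories, \emph{Contemp. Math.} 718 (2018), 137--173.

\bibitem{bsp} C. Barwick and C. Schommer-Pries, On the unicity of the theory of higher categories, \emph{J. Amer. Math. Soc.} 34 (2021), 1011--1058.

\bibitem{bhkkrs} M. Bayeh, K. Hess, V. Karpova, M. K\c{e}dziorek, E. Riehl, and B. Shipley, Left-induced model structures and diagram categories, \emph{Contemp. Math.} 641 (2015), 49--81.

\bibitem{beke} T. Beke, Sheafifiable homotopy model categories, \emph{Math. Proc. Cambridge Philos. Soc.} 129 (2000), 447--475.

\bibitem{bergernerve} C. Berger, A cellular nerve for higher categories, \emph{Adv. Math.} 169 (2002), 118--175.

\bibitem{berger} C. Berger, Iterated wreath product of the simplex category and iterated loop spaces, \emph{Adv. Math.} 213 (2007), 230--270.

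\bibitem{three} J.E. Bergner, Three models for the homotopy theory of homotopy theories, \emph{Topology} 46 (2007), 397--436.

\bibitem{disc} J.E. Bergner, Discreteness and completeness for $\Theta_n$-models of $(\infty,n)$-categories, arXiv:2209.08156. Numbered references are to the arXiv version.

\bibitem{br1} J.E. Bergner and C. Rezk, Comparison of models for $(\infty,n)$-categories, I, \emph{Geom. Topol.} 17 (2013), 2163--2202.

\bibitem{br2} J.E. Bergner and C. Rezk, Comparison of models for $(\infty,n)$-categories, II, \emph{J. Topol.} 13 (2020), 1554--1581.

\bibitem{elegant} J.E. Bergner and C. Rezk, Reedy categories and the $\Theta$-construction, \emph{Math. Z.} 274 (2013), 499--514.

\bibitem{chatz} E. Chatzitheodoridis, Models for rational $(\infty,1)$-categories, arXiv:2509.22413.

\bibitem{cisinski} D.-C. Cisinski, \emph{Les pr\'efaisceaux comme mod\`eles des types d'homotopie}, Ast\'erisque 308, 2006.

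\bibitem{di} D. Dugger and D.C. Isaksen, Weak equivalences of simplicial presheaves, \emph{Contemp. Math.} 346 (2004), 97--113.

\bibitem{hirsch} P.S. Hirschhorn, \emph{Model Categories and Their Localizations}, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem{hs} A. Hirschowitz and C. Simpson, Descente pour les $n$-champs, arXiv:math/9807049.

\bibitem{hovey} M. Hovey, \emph{Model Categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem{jt} A. Joyal and M. Tierney, Quasi-categories vs Segal spaces, \emph{Contemp. Math.} 431 (2007), 277--326.

\bibitem{lack} S. Lack, A Quillen model structure for 2-categories, \emph{K-Theory} 26 (2002), 171--205.

\bibitem{htt} J. Lurie, \emph{Higher Topos Theory}, Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

\bibitem{mn} L. Moser and J. Nuiten, Modeling $(\infty,1)$-categories with Segal spaces, arXiv:2412.10359.

\bibitem{rezk} C. Rezk, A model for the homotopy theory of homotopy theory, \emph{Trans. Amer. Math. Soc.} 353 (2001), 973--1007.

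\bibitem{rezktheta} C. Rezk, A cartesian presentation of weak $n$-categories, \emph{Geom. Topol.} 14 (2010), 521--571; correction, 2301--2304.

\bibitem{simpson} C. Simpson, \emph{Homotopy Theory of Higher Categories}, New Math. Monogr. 19, Cambridge Univ. Press, 2012.

\bibitem{tuominen} M. Tuominen, Completions and DK-equivalences of $\Theta_n$-spaces, arXiv:2503.01687.

\end{thebibliography}

\end{document}
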